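# The modularity of random intersection graphs: growth rate and a sharp transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the random intersection graph $G_{n,m,p}$, each of $n$ vertices holds each of $m$ attributes independently with probability $p$, and two vertices are adjacent when they share an attribute. The holders of an attribute form a clique, so the model has overlapping communities built in.

We determine the order of its modularity. If $m\ge2$, the expected number of edges tends to infinity and the edge probability $\rho$ is bounded away from 1, then with high probability the modularity has order $\min\{1,(mp)^{-1}+(n\rho)^{-1/2}\}$.

When $mp\to\lambda$ and $1\ll m\ll n$, we show that the modularity converges in probability. The limit equals $(1-e^{-2\lambda})/2\lambda$, the score obtained by grouping vertices according to their first attribute, if and only if $\lambda\le\lambda_c=0.6672\ldots$.

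## 1 Introduction

This section defines modularity and the random graph model, states the results, and relates them to earlier work. It ends with a guide to the proofs.

### 1.1 Definitions

Modularity, due to Newman and Girvan [14], measures how well a network splits into disjoint communities. In many networks, however, a vertex belongs to several communities at once. Random intersection graphs, introduced by Karoński, Scheinerman and Singer-Cohen [8], are a basic model of this situation, and we ask how much of their structure modularity can see.

Let $G$ be a graph on $[n]$ with $e(G)\ge1$ edges, adjacency matrix $A$ and degree vector $\mathbf d=(d_1,\dots,d_n)^T$. Its *modularity matrix* is $M=A-\mathbf d\mathbf d^T/2e(G)$. A vertex partition $\mathcal A$ has score
$$q_{\mathcal A}(G)=\frac1{2e(G)}\sum_{U\in\mathcal A}\ \sum_{i,j\in U}M_{ij},$$
and the *modularity* $q^*(G)\in[0,1)$ is the largest such score. Edgeless graphs are given modularity 0.

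To form $G_{n,m,p}$, take independent random sets $S_1,\dots,S_n\subseteq[m]$, each containing each attribute independently with probability $p$, and join $i\neq j$ if $S_i\cap S_j\ne\emptyset$. For this model we write
$$\rho=1-(1-p^2)^m,\qquad d=n\rho,\qquad a=mp .$$
Thus $\rho$ is the edge probability, $d$ is essentially the expected degree, and $a$ is the expected number of attributes of a vertex. The parameters $m$ and $p$ may depend on $n$, and *whp* means with probability tending to 1 as $n\to\infty$.

### 1.2 Results on the modularity of $G_{n,m,p}$

The first theorem gives the growth rate. It assumes no relation between $m$ and $n$.

**Theorem 1.1.** *For each $0<\varepsilon<1$ there are constants $0<c<C$ with the following property. If $m\ge2$, $n^2\rho\to\infty$ and $\rho\le1-\varepsilon$, then whp*
$$c\,\min\Big\{1,\ \frac1{mp}+\frac1{\sqrt d}\Big\}\ \le\ q^*(G_{n,m,p})\ \le\ C\,\min\Big\{1,\ \frac1{mp}+\frac1{\sqrt d}\Big\}.$$

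We need $m\geq 2$, since a single clique has modularity 0. The term $1/mp$ comes from the attributes, and the term $d^{-1/2}$ from random fluctuations. McDiarmid and Skerman [12] proved that the binomial random graph $G_{n,\rho}$ has modularity of order $d^{-1/2}$ whp when $d\ge1$ and $\rho\le1-\varepsilon$. We can therefore say exactly when the communities raise modularity above this background order.

**Corollary 1.2.** *Under the assumptions of Theorem 1.1:*

*(a) $q^*(G_{n,m,p})\to0$ in probability if and only if $mp\to\infty$ and $d\to\infty$;*

*(b) if $d\to\infty$, then $q^*(G_{n,m,p})/q^*(G_{n,\rho})\to\infty$ in probability if and only if $m=o(n)$.*

For (b), note that $\sqrt d/mp$ has order $\sqrt{n/m}$, by (3.5) below.

We can be much more precise when the communities are large and each vertex lies in a bounded number of them on average. Let $\lambda_c=0.6672\ldots$ be the unique root in $(0,\ln2)$ of
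$$\lambda\,(4e^{\lambda}-e^{2\lambda}-1)=2. \tag{1.1}$$
The left side increases from $0$ to $3\ln 2$ on this interval.

**Theorem 1.3.** *There is a function $f$ such that, if $m\to\infty$, $n/m\to\infty$ and $mp\to\lambda\in(0,\infty)$, then $q^*(G_{n,m,p})\to f(\lambda)$ in probability. Moreover:*

*(a) $f(\lambda)=\dfrac{1-e^{-2\lambda}}{2\lambda}$ for $0<\lambda\le\lambda_c$;*

*(b) $f(\lambda)>\dfrac{1-e^{-2\lambda}}{2\lambda}$ for $\lambda>\lambda_c$.*

Up to $\lambda_c$ it is asymptotically optimal to group the vertices by their least attribute. Beyond $\lambda_c$ it pays to pool the last few attributes into one part, and to let two pooled attributes outweigh an earlier one. Lemma 5.1 gives a variational formula for $f$ at every $\lambda$, but we do not evaluate it for $\lambda>\lambda_c$.

The upper bound in Theorem 1.1 comes from a general result. Let $\Omega$ be a finite probability space and let $W:\Omega^2\to\{0,1\}$ be symmetric; both may depend on $n$. Take independent samples $X_1,\dots,X_n$ from $\Omega$, and form $G_{n,W}$ by joining $i\ne j$ when $W(X_i,X_j)=1$. Put
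$$w(x)=\mathbb E\,W(x,X_1),\qquad \rho=\mathbb E\,w(X_1),\qquad d=n\rho,\qquad B(x,y)=W(x,y)-\frac{w(x)w(y)}\rho .$$
We regard kernels as operators on $L^2(\Omega)$, and set $\beta=\|B\|_{\rm op}/\rho$.

**Theorem 1.4.** *There is an absolute constant $C$ such that, if $d\ge1$ and $\mathbb E\,w(X_1)^3=O(\rho^3)$, then whp $q^*(G_{n,W})\le C(\beta+d^{-1/2})$.*

### 1.3 Previous work

*Modularity of random graphs.* The closest earlier work is by Rybarczyk [16]. She found a range of parameters in which modularity detects the communities of $G_{n,m,p}$ and a range in which it does not, and she related the model's modularity to that of other random graphs. To our knowledge, neither the order of the modularity for general $m$ and $p$ nor its limit at constant $mp$ was known. Agdur, Kamčev and Skerman [1] proved a lower bound of order $d^{-1/2}$ for sufficiently sparse graphs under a condition on the degrees. For a survey, see [13].

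*Techniques.* The bounds for $G_{n,\rho}$ in [12] use two ideas that we also need. The upper bound combines a spectral estimate with the robustness of modularity under perturbation. We apply the spectral estimate to the kernel $W$, and use robustness in the $\infty\to1$ norm. The sampling estimate that links the two is a version of a theorem of Rudelson and Vershynin [15]; see also [2]. The lower bound in [12] improves a bisection by moving vertices to the side they prefer. Our edges are dependent, so we move only a small proportion of the vertices, much as in the discrepancy argument of Bollobás and Scott [4].

*Grouping by the least attribute.* This rule is Broder's min-wise hashing [6]. Bavarian et al. [3] showed that it maximises the chance of agreement when two players must each select an element from independent random sets. The parts of a vertex partition need not correspond to attributes, and this freedom causes the transition in Theorem 1.3. Related partitions and spectral bounds appear in Koshelev's work on Johnson graphs [9, 10].

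### 1.4 Plan of the paper

Section 2 contains two deterministic lemmas. In Section 3 we prove Theorem 1.4 and deduce the upper bound in Theorem 1.1. The lower bound is proved in Section 4, and Theorem 1.3 in Section 5. Section 6 lists some questions.

## 2 Two deterministic bounds on modularity

For a matrix $N$, let $\|N\|$ be the maximum of $x^TNy$ over vectors $x,y$ with entries in $[-1,1]$. The maximum is attained at sign vectors. In this section $G$ is any graph on $[n]$ with at least one edge. Note that $M\mathbf 1=0$.

**Lemma 2.1.** *(a) For each $\sigma\in\{\pm1\}^n$,*
$$\frac{\sigma^TM\sigma}{4e(G)}\le q^*(G)\le\frac{\|M\|}{2e(G)}.$$

*(b) For each non-negative vector $z$, we have $\|M\|\le8\,\|A-zz^T\|$.*

*Proof.* (a) The left side is the score of the bipartition given by $\sigma$. For the upper bound, give the parts of a partition $\mathcal A$ independent uniform signs, and let $\sigma_i$ be the sign of the part containing $i$. Then $\mathbb E\,\sigma^TM\sigma=2e(G)\,q_{\mathcal A}(G)$.

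(b) Let $\Delta=\|A-zz^T\|$. For $x\in[-1,1]^n$ put $x'=x-(\mathbf d^Tx/2e(G))\mathbf 1$. Then $x'\in[-2,2]^n$ and $\mathbf 1^TAx'=0$. Hence, for $x,y\in[-1,1]^n$,
$$x^TMy=x'^TAy'\le4\Delta+|z^Tx'|\,|z^Ty'|.$$
Now $|z^Ty'|\le2z^T\mathbf 1$, and $(z^T\mathbf 1)|z^Tx'|=|\mathbf 1^T(A-zz^T)x'|\le2\Delta$. So the last product is at most $4\Delta$. ∎

The next lemma turns an upper bound on $\|M\|$ into a lower bound on modularity.

**Lemma 2.2.** *Let $R$ be the sum of the Euclidean lengths of the rows of $M$. Then*
$$q^*(G)\ge\frac{R^2}{32\,e(G)\|M\|}-\frac{\sum_id_i^2}{4e(G)^2}.$$

*Proof.* Let $\xi$ be uniform in $\{\pm1\}^n$, and let $\zeta_i\in\{\pm1\}$ be the sign of $(M\xi)_i$, with ties broken arbitrarily. Khintchine's inequality [17] states that $\mathbb E|b^T\xi|\ge|b|/\sqrt2$ for each vector $b$. Thus
$$\|M\|\ge\mathbb E\,\zeta^TM\xi\ge R/\sqrt2,$$
and so $t=R/(2\sqrt2\,\|M\|)$ is at most $1/2$.

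Independently for each $i$, set $\sigma_i=\zeta_i$ with probability $t$, and $\sigma_i=\xi_i$ otherwise. Given $\xi$, the vector $\sigma$ has mean $x=(1-t)\xi+t\zeta$. The diagonal of $M$ is non-positive, so $\mathbb E[\sigma^TM\sigma\mid\xi]\ge x^TMx+\operatorname{tr}M$. Also
$$\mathbb E\,x^TMx\ge(1-t)^2\operatorname{tr}M+2t(1-t)\frac R{\sqrt2}-t^2\|M\|\ge\operatorname{tr}M+\frac{R^2}{8\|M\|}.$$
Since $\operatorname{tr}M=-\sum_id_i^2/2e(G)$, the result follows from Lemma 2.1(a). ∎

## 3 Upper bounds: proofs of Theorem 1.4 and the upper bound in Theorem 1.1

We use three standard facts about independent identically distributed random variables $X_1,\dots,X_n$.

First, if $h$ is symmetric and $h_1(x)=\mathbb E\,h(x,X_1)$, then expanding the variance gives
$$\operatorname{var}\sum_{i<j}h(X_i,X_j)\le n^3\,\mathbb Eh_1^2+n^2\,\mathbb Eh^2. \tag{3.1}$$

Second, the Efron–Stein inequality [5, Chapter 3] gives $\operatorname{var}Z\le\sum_i\mathbb E(Z-Z_i)^2$. Here $Z$ is a function of the sample, and $Z_i$ is any function of the sample with $X_i$ omitted.

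Third, let $\mathcal H$ be a finite class of functions and let $\xi_i$ be independent uniform signs. Symmetrisation and contraction [5, Chapter 11] give
$$\mathbb E\max_{h\in\mathcal H}\sum_i|h(X_i)|\le n\max_{h\in\mathcal H}\mathbb E|h(X_1)|+2\,\mathbb E\max_{h\in\mathcal H}\sum_i\xi_ih(X_i). \tag{3.2}$$

### 3.1 Sampling from a kernel

In the setting of Theorem 1.4, let $N$ have entries $N_{ij}=B(X_i,X_j)$ for $i\ne j$, and zero diagonal. The following lemma is essentially in [15]; we include the short proof.

**Lemma 3.1.** $\ \mathbb E\|N\|\le4nd\beta+32n\sqrt d$.

*Proof.* Let $\gamma=\mathbb E\,\|B(X_1,\cdot)\|_2$. We have $\|B(x,\cdot)\|_2\le\sqrt{w(x)}+w(x)\|w\|_2/\rho$, and $\|w\|_2^2\le\rho$ because $w\le1$. Hence $\gamma\le2\sqrt\rho$.

Let $I$ be a uniformly random subset of $[n]$. Then $N$ is four times the average over $I$ of its restriction to $I\times([n]\setminus I)$. It follows that $\mathbb E\|N\|\le4\,\mathbb E\|N'\|$, where $N'=(B(X_i,Y_j))_{i,j\le n}$ and $Y_1,\dots,Y_n$ is an independent sample.

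Condition on the $Y_j$, and apply (3.2) to the functions $\sum_jy_jB(\cdot,Y_j)$ for $y\in\{\pm1\}^n$. This gives
$$\mathbb E\|N'\|\le n\,\mathbb E\max_y\Big\|\sum_jy_jB(\cdot,Y_j)\Big\|_1+2\sum_j\mathbb E\Big|\sum_i\xi_iB(X_i,Y_j)\Big|.$$
By Cauchy–Schwarz the second term is at most $2n^{3/2}\gamma$.

The maximum in the first term equals $\max_g\sum_j|(Bg)(Y_j)|$, taken over all $g:\Omega\to\{\pm1\}$. By (3.2) again, its expectation is at most
$$n\|B\|_{\rm op}+2\,\mathbb E\Big\|\sum_j\xi_jB(\cdot,Y_j)\Big\|_1\le n\|B\|_{\rm op}+2\sqrt n\,\gamma.$$
Thus $\mathbb E\|N'\|\le n^2\rho\beta+8n^{3/2}\sqrt\rho$, as required. ∎

*Proof of Theorem 1.4.* Let $T=4nd\beta+32n\sqrt d$. We first show that $\|N\|\le2T$ whp.

Let $D_i\ge0$ be the decrease in $\|N\|$ when row and column $i$ are deleted. If $x,y$ attain $\|N\|$, then $D_i\le|(Nx)_i|+|(Ny)_i|$. Hence $\sum_iD_i\le2\|N\|$, and
$$D_i\le2\sum_j|N_{ij}|\le2d_i+\frac{2w(X_i)}\rho\sum_{j\ne i}w(X_j).$$
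Given $X_i$, the degree $d_i$ has distribution $\operatorname{Bin}(n-1,w(X_i))$. The assumptions therefore give $\mathbb ED_i^3=O(d^3)$. By the Efron–Stein and Cauchy–Schwarz inequalities,
$$\operatorname{var}\|N\|\le\Big(\mathbb E\sum_iD_i\Big)^{1/2}\Big(\mathbb E\sum_iD_i^3\Big)^{1/2}=O\big((Tnd^3)^{1/2}\big)=O(n^{-1/4}T^2),$$
where we used $T\ge n\sqrt d$ and $d\le n$. So $\|N\|\le2T$ whp.

Put $z_i=w(X_i)/\sqrt\rho$. Then $A-zz^T=N-\operatorname{diag}(z_i^2)$. By Chebyshev's inequality, whp $\sum_iz_i^2\le\sum_iw(X_i)/\rho\le2n$. Lemma 2.1(b) now shows that, for an absolute constant $C'$, whp
$$\|M\|\le C'nd\,(\beta+d^{-1/2}). \tag{3.3}$$
Finally, (3.1) with $h=W$ shows that whp
$$2e(G)=(1+o(1))\,nd, \tag{3.4}$$
and Lemma 2.1(a) completes the proof. ∎

### 3.2 The spectrum of the intersection kernel

From here to the end of Section 4, we make the assumptions of Theorem 1.1. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\varepsilon$.

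We have $G_{n,m,p}=G_{n,W}$, where $\Omega$ is the set of subsets of $[m]$ with the product measure and $W(S,S')=\mathbf 1[S\cap S'\ne\emptyset]$. Put $K=\ln(1/\varepsilon)$. Since $\varepsilon\le1-\rho\le e^{-mp^2}$, we have
$$mp^2\le K,\qquad \frac{mp^2}{1+K}\le\rho\le mp^2,\qquad p^2\le1-\varepsilon. \tag{3.5}$$
Also $w(S)=1-(1-p)^{|S|}\le p|S|$, and $w$ is a $p$-Lipschitz function of $|S|$. Hence
$$\mathbb Ew^2\le C\rho^2(1+1/a),\qquad\operatorname{var}w\le mp^3,\qquad \mathbb Ew^3\le C\rho^3\ \text{ if }a\ge1. \tag{3.6}$$
As $(na)^2\ge n^2\rho\to\infty$, it follows from (3.1) that (3.4) holds whp throughout the range of Theorem 1.1.

**Lemma 3.2.** $\ \|B\|_{\rm op}\le2(1+K)p$, *and so $\beta\le C/a$.*

*Proof.* The kernel $\overline W=1-W$ is the $m$th tensor power of the corresponding kernel for one attribute. In an orthonormal basis, that kernel has matrix
$$\begin{pmatrix}1-p&\sqrt{p(1-p)}\\ \sqrt{p(1-p)}&0\end{pmatrix}.$$
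Its eigenvalues $\alpha>0>-\alpha'$ satisfy $\alpha-\alpha'=1-p$ and $\alpha\alpha'=p(1-p)$. Testing on the constant function gives $\alpha\ge1-p^2$. Therefore $\alpha'\le p/(1+p)$ and $\alpha\le1-p^2+p^3\le 1$. So the largest eigenvalue of $\overline W$ is $\alpha^m\le(1-p^2)^m+mp^3$, and all the others lie in $[-p,p]$.

Let $g$ be a unit vector orthogonal to the constants. The sum $\langle1,\overline W1\rangle+\langle g,\overline Wg\rangle$ is at most the sum of the two largest eigenvalues, and $\langle1,\overline W1\rangle=(1-p^2)^m$. Hence $|\langle g,\overline Wg\rangle|\le p+mp^3$. By (3.5) and (3.6),
$$|\langle g,Bg\rangle|\le|\langle g,\overline Wg\rangle|+\frac{\operatorname{var}w}\rho\le2(1+K)p.$$
Since $B$ is symmetric and $B1=0$, the lemma follows. ∎

If $a\ge1$ and $d\ge1$, the upper bound in Theorem 1.1 follows from Theorem 1.4, (3.6) and Lemma 3.2. Otherwise the minimum in Theorem 1.1 equals 1, and there is nothing to prove.

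## 4 The lower bound in Theorem 1.1

By passing to subsequences, we may treat two ranges separately.

### 4.1 The range $m\le n$ or $a\le1$: following the attributes

If $m\le n$ then $d\ge ca^2$ by (3.5). So in this range it suffices to show that whp $q^*\ge c\min\{1,1/a\}$. Write $a_0=\min\{1,a\}$, and recall that $na_0\to\infty$.

For integers $1\le t\le m/2$ define
$$s_t(S)=\mathbf 1\big[S\cap[2t-2]=\emptyset\big]\,\big(\mathbf 1[2t-1\in S]-\mathbf 1[2t\in S]\big),$$
and let $s=\sum_ts_t$. At most one term is non-zero, so $s\in\{0,\pm1\}$ and $\mathbb Es^2\le a_0$. Let $\sigma_i=s(S_i)$ if this is non-zero, and otherwise let $\sigma_i$ be an independent uniform sign.

Exchanging the attributes $2t-1$ and $2t$ negates $s_t$. It preserves the measure, the kernel $W$ and every other $s_{t'}$. Hence $\langle s,1\rangle=\langle s,w\rangle=0$, and
$$\theta:=\langle s,Ws\rangle=-\sum_t\langle s_t,\overline Ws_t\rangle=2p^2\sum_t(1-p)^{4t-2}(1-p^2)^{m-2t}.$$
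By (3.5), each summand with $t\le1/p$ is at least a positive constant. There are at least $\frac13\min\{m,1/p\}$ of these, so $\theta\ge cpa_0$.

Apply (3.1) to the pairs $(S_i,\sigma_i)$, with $h=W(S,S')\sigma\sigma'$. Here $\mathbb Eh=\theta$ and $\mathbb Eh^2=\rho$. Since $Ws=Bs$, Lemma 3.2 gives $\mathbb Eh_1^2\le Cp^2a_0$. Thus
$$\frac{\operatorname{var}(\sigma^TA\sigma)}{(n^2\theta)^2}=O\Big(\frac1{na_0}+\frac m{n^2a_0^2}\Big)=o(1).$$
Indeed, the second term is at most $1/n$ if $a>1$, and at most $1/n^2\rho$ if $a\le1$. So whp $\sigma^TA\sigma=(1+o(1))n^2\theta$.

Next, $\mathbf d^T\sigma=\sum_{i<j}A_{ij}(\sigma_i+\sigma_j)$ has mean 0. By (3.1) and (3.6),
$$\frac{\mathbb E(\mathbf d^T\sigma)^2}{n^2\rho}=O\big(np(a+1)+1\big)=o(n^2pa_0).$$
For $a>1$, the last step holds because $a^2\le Km\le Kn$ and $n^2p\ge na$. For $a\le1$, it holds because $na\to\infty$ and $n^2pa\to\infty$.

By (3.4) and Markov's inequality, whp $\sigma^TM\sigma=(1+o(1))n^2\theta$. Lemma 2.1(a) then gives $q^*\ge(1+o(1))\theta/2\rho\ge ca_0/a$ whp, as required.

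### 4.2 The range $m>n$ and $a>1$: following the fluctuations

Let $D=\max\{1,d\}$. Since $d\le a^2$, it suffices to show that whp $q^*\ge cD^{-1/2}$. We shall use Lemma 2.2.

First, whp
$$\|M\|\le Cnd/\sqrt D. \tag{4.1}$$
For $d\ge1$ this follows from (3.3) and Lemma 3.2. For $d<1$ it follows from $\|M\|\le4e(G)$.

By (3.6) there is a constant $L\ge1$ such that $\mathbb Ed_i^2\le LdD$. Let $Z=\sum_i\min\{d_i,LD\}$. Since $\min\{x,LD\}\ge x-x^2/4LD$, we have $\mathbb EZ\ge2nd/3$ for large $n$. Deleting vertex $i$ changes $Z$ by at most $2d_i$, so the Efron–Stein inequality gives $\operatorname{var}Z\le4LndD=o((nd)^2)$. Hence whp $Z\ge nd/2$.

Call an edge $ij$ *bad* if $M_{ij}<\varepsilon/2$. We claim that whp there are $o(nd)$ bad edges. It is enough to consider two cases.

**Case 1: $\rho\to0$.** A bad edge has an end of degree more than $\sqrt{e(G)}$. So there are at most $\sum_id_i^2/\sqrt{e(G)}$ bad edges. Since $\mathbb E\sum_id_i^2\le LndD$ and $D^2=o(nd)$, the claim follows from Markov's inequality.

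**Case 2: $\rho$ is bounded away from 0.** Here $p^2\le K/n$, so $\operatorname{var}d_i\le d+n^2mp^3=o(n^2)$. Thus whp all but $o(n)$ vertices have degree $(1+o(1))d$. An edge between two such vertices has $M_{ij}=1-\rho+o(1)$, and so is not bad. The remaining edges number $o(n^2)=o(nd)$.

Let $d_i'$ be the number of edges at $i$ that are not bad. Then whp
$$R\ge\frac\varepsilon2\sum_i\sqrt{d_i'}\ge\frac\varepsilon{2\sqrt{LD}}\sum_i\min\{d_i',LD\}\ge\frac{\varepsilon\,(Z-o(nd))}{2\sqrt{LD}}\ge\frac{c\,nd}{\sqrt D}.$$
With (4.1), this shows that the first term in Lemma 2.2 is at least $cD^{-1/2}$ whp. The second term is $o(D^{-1/2})$ whp, by Markov's inequality and since $D^{3/2}=o(nd)$. This completes the proof of Theorem 1.1. ∎

## 5 The limit and its transition: proof of Theorem 1.3

Let $\Pi$ be a Poisson process of unit intensity on $[0,\lambda]$. Integrals without limits are over this interval, and $|\cdot|$ applied to a vector is its Euclidean length. We use the Mecke formula [11]
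$$\mathbb E\sum_{x\in\Pi}h(x,\Pi)=\int\mathbb E\,h(x,\Pi\cup\{x\})\,dx,$$
and its consequence that the sum of $h(x)h(x')$ over unordered pairs of points of $\Pi$ has mean $\frac12(\int h)^2$.

A *rule* is a measurable map $F$ from the finite subsets of $[0,\lambda]$ to a finite set of labels. For a rule $F$, define
$$\pi_j(x)=\mathbb P\big(F(\Pi\cup\{x\})=j\big),\qquad P_j=\int\pi_j,\qquad U(F)=\int|\pi|^2-\frac{|P|^2}\lambda .$$

### 5.1 A variational formula

**Lemma 5.1.** *Under the assumptions of Theorem 1.3, $q^*(G_{n,m,p})$ converges in probability to $f(\lambda):=\lambda^{-1}\sup_FU(F)$.*

*Proof.* Let $q_{\le k}$ be the largest score of a partition with at most $k$ parts. Merging parts at random into $k$ groups shows that $(1-1/k)q^*\le q_{\le k}\le q^*$, as observed by Dinh and Thai [7]. So it suffices to fix $k$ and show that $q_{\le k}$ converges to $\lambda^{-1}\sup U(F)$, taken over rules with labels in $[k]$. Error terms in this proof are meant in probability.

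*From vertices to attributes.* Let $b=np\to\infty$, and let $V_x$ be the set of holders of attribute $x$. Put $\hat A_{ij}=|S_i\cap S_j|$ and $z_i=|S_i|$. Since $mp^2\to0$, (3.4) gives $2e(G)=(1+o(1))mb^2$.

The entries of $\hat A-A$ are non-negative, and their sum has mean at most $mb+n^2(mp^2)^2=o(mb^2)$. Also
$$\sum_i\big|(\hat A\mathbf 1)_i-bz_i\big|\le\sum_x|V_x|\,\big||V_x|-b\big|=o(mb^2).$$
Hence $\sum_i|d_i-bz_i|=o(mb^2)$. It follows that the absolute values of the entries of $M-(\hat A-zz^T/m)$ sum to $o(mb^2)$.

Given a partition with parts $U_1,\dots,U_k$, let $\nu(x)=(|V_x\cap U_j|/b)_{j\le k}$, and let $\bar\nu$ be the average of these vectors. By the last paragraph, uniformly over partitions, the score is
$$\frac1m\sum_x|\nu(x)-\bar\nu|^2+o(1). \tag{5.1}$$

*Linearising.* Let $\mathcal V_m$ be the set of $v:[m]\to[-1,1]^k$ with $\sum_xv(x)=0$. For $v\in\mathcal V_m$,
$$\sum_x\big(2\langle v(x),\nu(x)\rangle-|v(x)|^2\big)=\sum_x|\nu(x)-\bar\nu|^2-\sum_x|v(x)-\nu(x)+\bar\nu|^2.$$
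Rescale each $\nu(x)$ to a probability vector, chosen arbitrarily if $V_x=\emptyset$, and subtract the average. This gives a $v\in\mathcal V_m$ for which the last sum is at most $\sum_x(|V_x|/b-1)^2=o(m)$.

We may therefore maximise (5.1) by first fixing $v$ and then choosing the best part for each vertex. With $H_v(S)=\max_j\sum_{x\in S}v_j(x)$, and since $mb=na$, this gives
$$q_{\le k}=\max_{v\in\mathcal V_m}\Big\{\frac2{an}\sum_iH_v(S_i)-\frac1m\sum_x|v(x)|^2\Big\}+o(1).$$

*Taking the limit.* We have $|H_v(S)|\le|S|$ and $|H_v(S)-H_{v'}(S)|\le|S|\,\|v-v'\|_\infty$. For fixed $\delta>0$, the cube $[-1,1]^{km}$ has a $\delta$-net of size $e^{O(m)}=e^{o(n)}$. The variables $|S_i|$ have bounded exponential moments. So at each point of the net, the average of the $H_v(S_i)$ is within $\delta$ of its mean with probability $1-e^{-\Omega(n)}$. Thus we may replace this average by $\mathbb EH_v(S_1)$, uniformly in $v$.

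Identify the attributes with $m$ equal subintervals of $[0,\lambda]$. We can couple $S_1$ with $\Pi$ so that the expected total discrepancy in their counts is $o(1)$. Moreover, the averages of a bounded measurable function over these subintervals converge to it in $L^2$. Hence $q_{\le k}\to\lambda^{-1}\sup_v\Gamma(v)$, where
$$\Gamma(v)=2\,\mathbb EH_v(\Pi)-\int|v|^2$$
and $v$ ranges over measurable maps $[0,\lambda]\to[-1,1]^k$ with $\int v=0$.

By the Mecke formula, $\mathbb EH_v(\Pi)=\max_F\int\langle v,\pi\rangle$. For fixed $F$, the best $v$ is $\pi-P/\lambda$, which gives the value $U(F)$. So $\sup_v\Gamma(v)=\sup_FU(F)$. ∎

From now on, let $u=e^{-\lambda}$ and
$$\tau(y)=\frac{4y-1-y^2}{2y^2}.$$
The function $\tau$ decreases on $[\frac12,1]$. By (1.1), for $\lambda\le\ln2$ we have $\tau(u)\le1/\lambda$ if and only if $\lambda\le\lambda_c$.

### 5.2 Lower bounds and proof of part (b)

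Suppose that $F$ assigns to each non-empty finite set either one of its own points or a special label $*$. Let $g(x)=\mathbb P(F(\Pi\cup\{x\})=x)$. We obtain a rule by splitting $[0,\lambda]$ into $k$ equal intervals $I_j$ and replacing each chosen point by the index of its interval. Then $|\pi|^2\ge g^2+\pi_*^2$, and
$$P_j\le\mathbb E\big(|\Pi|\,|\Pi\cap I_j|\big)=(1+\lambda)\lambda/k.$$
Letting $k\to\infty$, we find
$$\lambda f(\lambda)\ge\int g^2+\int\pi_*^2-\frac1\lambda\Big(\int\pi_*\Big)^2. \tag{5.2}$$
Taking $F(S)=\min S$ gives $g(x)=e^{-x}$, and so $\lambda f(\lambda)\ge(1-u^2)/2$ for every $\lambda$.

Now let $h=\max\{0,\lambda-\ln2\}$, let $\delta>0$ be small, and put $T=[\lambda-\delta,\lambda]$. Set $F(S)=*$ if $S$ is a single point of $T$, or if $S$ has at least two points in $T$ and none in $[0,h]$. Otherwise set $F(S)=\min S$.

For $x\notin T$,
$$g(x)=e^{-x}\big(1-\tfrac12\delta^2\,\mathbf 1[x>h]+O(\delta^3)\big)\quad\text{and}\quad\pi_*(x)=O(\delta^2).$$
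For $x\in T$, we have $g(x)=0$ and $\pi_*(x)=u+(1-e^{-\delta})e^{-h}$. Therefore
$$\int g^2=\frac{1-u^2}2-u^2\delta-\frac{u^2+e^{-2h}}2\,\delta^2+O(\delta^3),$$
$$\int\pi_*^2=u^2\delta+2ue^{-h}\delta^2+O(\delta^3),\qquad\int\pi_*=u\delta+O(\delta^2).$$
By (5.2),
$$\lambda f(\lambda)\ge\frac{1-u^2}2+\Big(2ue^{-h}-\frac{u^2+e^{-2h}}2-\frac{u^2}\lambda\Big)\delta^2+O(\delta^3).$$
The coefficient of $\delta^2$ is $u^2(\tau(u)-1/\lambda)$ if $\lambda\le\ln2$, and $u^2(3/2-1/\lambda)$ if $\lambda\ge\ln2$. It is positive whenever $\lambda>\lambda_c$, which proves part (b).

### 5.3 The upper bound and proof of part (a)

Let $\lambda\le\lambda_c$, so that $u>1/2$ and $\lambda<7/10$. Fix a rule $F$. We must show that $U(F)\le(1-u^2)/2$.

Let $T_j=\{x:F(\{x\})=j\}$, and let $\ell_j$ be its measure. For $x\in T_j$ put $y(x)=\pi_j(x)$. Since $\Pi$ is empty with probability $u$, we have $u\le y(x)\le1$. Define
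$$Y_j=\int_{T_j}y,\qquad Q_j=\sum_{x\in\Pi\cap T_j}y(x),\qquad Q=\max_jQ_j.$$
The threshold comes from the following lemma, which deals with the largest coordinate of each $\pi(x)$. We treat the other coordinates afterwards.

**Lemma 5.2.** $\displaystyle\ 2\,\mathbb EQ-\int y^2\le\frac{1-u^2}2+\tau(u)\sum_jY_j^2.$

*Proof.* We bound $\mathbb P(Q>t)$ in three ranges. For $0\le t<u$ it equals $1-u$.

For $u\le t\le1$, let $\ell_j(t)$ be the measure of $\{x\in T_j:y(x)\le t\}$, and let $\mu(t)$ be the measure of $\{x:y(x)>t\}$. Put $\varphi(s)=s-\ln(1+s)$. Two points in $T_j$ already give $Q_j>1$, and the $Q_j$ are independent. Hence
$$\mathbb P(Q\le t)=\prod_je^{-\ell_j}(1+\ell_j(t))=\exp\Big(-\mu(t)-\sum_j\varphi(\ell_j(t))\Big).$$
We use the tangent bound $1-e^{-s}\le1-t+t\ln t+ts$, together with the identities
$$2\int_u^1t\mu(t)\,dt=\int y^2-\lambda u^2,$$
$$2u(1-u)+2\int_u^1(1-t+t\ln t)\,dt=\frac{1-u^2}2+\lambda u^2.$$

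For $t>1$ we use the union bound. Adding the three ranges gives
$$2\,\mathbb EQ-\int y^2\le\frac{1-u^2}2+\sum_jE_j,\quad\text{where}\quad E_j=2\int_u^1t\,\varphi(\ell_j(t))\,dt+2\,\mathbb E(Q_j-1)_+.$$

It remains to show that $E_j\le\tau(u)Y_j^2$. We may assume that $\ell=\ell_j>0$. Let $\bar y=Y_j/\ell\in[u,1]$, and put
$$\psi=\frac{\ell^2}2-\varphi(\ell)=\int_0^\ell\frac{s^2}{1+s}\,ds.$$
By convexity $\varphi(\ell_j(t))\le\varphi(\ell)\ell_j(t)/\ell$. So the first term of $E_j$ is at most
$$\frac{\varphi(\ell)}\ell\int_{T_j}(1-y^2)\le(1-\bar y^2)\Big(\frac{\ell^2}2-\psi\Big). \tag{5.3}$$

For the second term, let $N=|\Pi\cap T_j|$ and $\eta=\mathbb E(N-2)_+$. Since $\binom N2\ge\mathbf 1[N\ge2]+2(N-2)_+$, we have $\mathbb P(N\ge2)\le\ell^2/2-2\eta$. Also $Q_j>1$ exactly when $N\ge2$. Hence
$$2\,\mathbb E(Q_j-1)_+=2\bar y\eta+2(2\bar y-1)\,\mathbb P(N\ge2)\le(2\bar y-1)\ell^2+(4-6\bar y)\eta. \tag{5.4}$$

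For $0\le s\le1$,
$$\mathbb P(\operatorname{Po}(s)\ge2)=\int_0^ste^{-t}dt\le\frac{s^2}2-\frac{s^3}6\le\frac23\cdot\frac{s^2}{1+s}.$$
Integrating over $[0,\ell]$ gives $\eta\le\frac23\psi$. Since $\frac23(4-6\bar y)\le1-\bar y^2$ for $\frac12\le\bar y\le1$, it follows that $(4-6\bar y)\eta\le(1-\bar y^2)\psi$. Adding (5.3) and (5.4), we obtain
$$E_j\le\Big(\frac{1-\bar y^2}2+2\bar y-1\Big)\ell^2=\tau(\bar y)Y_j^2\le\tau(u)Y_j^2.\qquad∎$$

*Completing the proof of part (a).* For $x\notin T_j$, write $\pi_j(x)=r_j(x)+r_j'(x)$, where
$$r_j(x)=\mathbb P\big(F(\Pi\cup\{x\})=j,\ \Pi\cap T_j\ne\emptyset\big).$$
Set $r_j=r_j'=0$ on $T_j$, and let $R_j=\int r_j$ and $R_j'=\int r_j'$. Thus $P_j=Y_j+R_j+R_j'$.

Let $J=F(\Pi)$. Define $L=Q_J$ if $\Pi$ meets $T_J$, and $L=\sum_{x\in\Pi}\pi_J(x)$ otherwise. By the Mecke formula,
$$\mathbb EL=\int y^2+\sum_j\int(r_j+r_j')\,r_j',$$
and so
$$\int|\pi|^2=2\,\mathbb EL-\int y^2+\sum_j\int(r_j^2-r_j'^2). \tag{5.5}$$

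If $\Pi$ meets $T_J$ or is empty, then $L\le Q$. Otherwise $Q\ge u$, and each term of $L$ is at most $1-u<u$. Numbers $t_i\in[0,u]$ satisfy
$$\sum_it_i\le u+u^{-1}\sum_{i<i'}t_it_{i'},$$
since this inequality is affine in each $t_i$ and holds when all $t_i\in\{0,u\}$. Thus in every case
$$L\le Q+2\sum_j\ \sum_{\{x,x'\}\subseteq\Pi\setminus T_j}\pi_j(x)\pi_j(x'),$$
where the inner sum is over unordered pairs of distinct points. Taking expectations gives $\mathbb EL\le\mathbb EQ+\sum_j(R_j+R_j')^2$.

Now use (5.5), Lemma 5.2 and $\tau(u)\le1/\lambda$. We obtain $U(F)\le(1-u^2)/2+\sum_j\Delta_j$, where, dropping the index $j$,
$$\Delta=2(R+R')^2+\int r^2-\int r'^2-\frac{2Y(R+R')+(R+R')^2}\lambda.$$

We have $r\le\ell\le2Y$ everywhere, so $\int r^2\le2YR$ and $R\le2\lambda Y\le\frac75Y$. Also $\int r'^2\ge R'^2/\lambda$ and $1/\lambda\ge10/7$. Therefore
$$7\Delta\le4(R+R')^2-10R'^2-6YR-20YR'\le-\tfrac27R^2-\tfrac{44}7RR'-6R'^2\le0.$$
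Hence $U(F)\le(1-u^2)/2$. With the lower bound from Section 5.2, this proves part (a), and Theorem 1.3 follows. ∎

## 6 Concluding remarks

We have found the order of $q^*(G_{n,m,p})$ at all edge densities bounded away from 1. For large communities with bounded overlap, we have also located the exact point at which grouping by the least attribute ceases to be optimal. We have not treated the case $\rho\to1$. Two questions about leading constants remain.

*Beyond the transition.* The quantity $\lambda f(\lambda)=\sup\Gamma(v)$ is non-decreasing in $\lambda$, since we may extend $v$ by zero. It is at most 1, since $\mathbb EH_v(\Pi)\le(\int|v|^2)^{1/2}$. So it tends to a limit $\kappa\le 1$ as $\lambda\to\infty$. In (5.2), take $F(S)=\min S$ when $\min S<1$, and $F(S)=*$ otherwise. This gives $\kappa\ge(1+e^{-2})/2$. What is $\kappa$?

*Many attributes.* For $m\ge n$ and $d\geq 1$, the random intersection graph and the binomial random graph have modularities of the same order. We expect that they agree asymptotically once $m$ is much larger than $n$.

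**Conjecture 6.1.** *If $m/n\to\infty$, $d\ge1$ and $\rho$ is bounded away from 1, then $q^*(G_{n,m,p})/q^*(G_{n,\rho})\to1$ in probability.*
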